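\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conv}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\DCF}{\mathrm{DCF}_{0,m}}
\newcommand{\DCFA}{\mathrm{DCF}_{0,m}\mathrm{A}}
\newcommand{\sD}{\sigma\text{-}\Delta}
\newcommand{\UU}{\mathbb{U}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\title[Trivial types remain minimal]{A counting proof that trivial minimal differential equations remain minimal}
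\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Scanlon proved that if a type is minimal and geometrically trivial relative to the theory $\DCF$ of differentially closed fields, then each of its completions relative to the theory $\DCFA$ of difference-differentially closed fields is minimal and has $\SU$-rank one. Their proof rests on a lemma of Baldwin and Harrington about regular types in stable theories. We give a short proof from the definitions which needs only basic field theory. A counterexample would yield, for every $N$, a set of $N^2$ independent solutions inside a field whose transcendence degree is linear in $N$.
\end{abstract}

\maketitle

\section{Introduction}

When the solutions of a differential equation have little to do with one another, an automorphism $\sigma$ should have little room to impose new relations on them. The equation $y'=0$ is at one extreme. Its solutions form a field, and as the constant $c$ varies the difference equations $\sigma(y)=y+c$ cut that field into infinitely many infinite pieces. At the other extreme is $y'=y^3-y^2$, whose distinct nonconstant solutions are algebraically independent~\cite{Kolchin,Rosenlicht}. Such a solution may well satisfy $\sigma^n(y)=y$, but it acquires no new difference-differential relation over a larger field of coefficients unless it becomes algebraic over that field.

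Li and Scanlon~\cite[Theorem~3.1]{LiScanlon} proved that every minimal, geometrically trivial type behaves in this second way, for any finite number of commuting derivations. The substance of their proof is a result that they quote from Baldwin and Harrington~\cite[Lemma~1.4]{BH}: in a stable theory, a realization of a trivial regular type which forks with the union of two independent sets forks with one of them. To apply it, they check that minimal types are regular, and they identify triviality over the base field with the notion in~\cite{BH}, which concerns all nonforking extensions. They then transfer the hypotheses to the conjugates of the type under $\sigma$ and carry out an induction in the forking calculus.

In this note we prove the same theorem without stability theory. There are two steps.
\begin{itemize}
\item If a solution is algebraic over the compositum of two free fields $E$ and $L$ but over neither field alone, then $N$ copies of $E$ and $N$ copies of $L$ produce $N^2$ pairwise independent solutions. Triviality makes them independent, and a linear bound on the transcendence degree leaves no room for them.
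\item It follows that a solution outside $L$ lies in every maximal differential field free from $L$. Since $\sigma$ permutes these fields, each of them contains all the transforms of the solution.
\end{itemize}
We use triviality just once, for the given type over the given field. Regular types, changes of base, conjugate types and the induction all disappear. Forking is mentioned only to translate the conclusion into a statement about $\SU$-rank.

The statement proved in the first step is a special case of the lemma of Baldwin and Harrington, and Li and Scanlon deserve the credit for seeing its relevance. Arguments with independent conjugates are standard in the study of triviality; see Goode~\cite{Goode}. Measuring the growth of dimension along an array is also a known device, used by Hrushovski and Zilber~\cite{HZ} and, for rational functions, by Levi~\cite{Levi}. Our contribution is to apply it with ordinary transcendence degree, which reduces the whole theorem to field theory.

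Section~\ref{sec:background} fixes the definitions, and Section~\ref{sec:main} contains the proof. In Section~\ref{sec:constants} we run the argument on $y'=0$ to see where it breaks.

\section{Background on free extensions and types}
\label{sec:background}

Our setting and definitions are those of~\cite{LiScanlon}. All fields have characteristic zero. A \emph{$\Delta$-field} carries $m$ commuting derivations, and a \emph{$\sigma$-$\Delta$-field} carries in addition an automorphism $\sigma$ commuting with them. The symbol $*$ stands for either $\Delta$ or $\sD$.

\begin{conv}
We work with small subfields of a universal domain $\UU$ for a completion of $\DCFA$; it is also a universal domain for $\DCF$. Thus every small $*$-field extension of an algebraically closed $*$-subfield $F$ embeds in $\UU$ over $F$. The base field $K$ is algebraically closed, and the other fields we consider contain it.
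\end{conv}

We write $F\langle a\rangle_*$ for the $*$-field generated over $F$ by a finite tuple $a$, and $a\in F$ when all coordinates of $a$ lie in $F$.

\begin{definition}
Fields $E$ and $L$ are \emph{free over $K$}, written $E\ind_K L$, if transcendence bases of $E/K$ and $L/K$ are disjoint and have algebraically independent union. The choice of bases is immaterial. We abbreviate $K\langle a\rangle_*\ind_K L$ to $a\ind^*_K L$.
\end{definition}

We use the following textbook facts; see~\cite[Chapter~VIII]{Lang}.
\begin{enumerate}
\item[(F1)] Freeness passes to subfields, to algebraic closures and to unions of chains. If $E\ind_K L$ and $F\ind_K EL$, then $EF\ind_K L$.
\item[(F2)] If $Z$ is algebraically independent over $K$ and $Z',Z''\subseteq Z$, then
\[
K(Z')^{\alg}\cap K(Z'')^{\alg}=K(Z'\cap Z'')^{\alg}.
\]
\item[(F3)] Since $K$ is algebraically closed, a tensor product over $K$ of finitely many $*$-fields is a domain. Its fraction field is a $*$-field in which transcendence bases of the factors are disjoint and have algebraically independent union. If $E\ind_K L$, then the natural map identifies $\Frac(E\otimes_K L)$ with $EL$.
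\item[(F4)] Derivations extend uniquely to algebraic extensions. Hence an isomorphism of $\Delta$-fields extends to a $\Delta$-isomorphism of their algebraic closures.
\end{enumerate}

\begin{definition}
The \emph{$*$-type} of $a$ over a $*$-field $F$ is the set of $*$-polynomial equations and inequations over $F$ that $a$ satisfies. It records the pair $(F\langle a\rangle_*,a)$ up to isomorphism over $F$, and it is \emph{algebraic} if $a\in F^{\alg}$. A $*$-type over $K$ is \emph{minimal} if it has exactly one non-algebraic extension to each $*$-field $L\supseteq K$.
\end{definition}

\begin{definition}
A set $S$ of tuples is \emph{independent} if each $a\in S$ satisfies $a\ind^\Delta_K K\langle S\smallsetminus\{a\}\rangle_\Delta$. A minimal $\Delta$-type over $K$ is \emph{(geometrically) trivial} if a set of its realizations is independent whenever all its two-element subsets are.
\end{definition}

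It is convenient to have minimality in the following familiar form.

\begin{prop}
\label{prop:minimal}
A non-algebraic $*$-type $p$ over $K$ is minimal if and only if, for every realization $a$ of $p$ and every $*$-field $L\supseteq K$, either $a\in L^{\alg}$ or $a\ind^*_K L$.
\end{prop}

\begin{proof}
Fix a realization $b$ and put $F=K\langle b\rangle_*$. Embedding $\Frac(F\otimes_K L^{\alg})$ in $\UU$ over $L^{\alg}$ produces a realization $a$ with $a\ind^*_K L$. For any such $a$, (F3) identifies $(L\langle a\rangle_*,a)$ with $(\Frac(F\otimes_K L),b\otimes 1)$ over $L$. So the realizations free from $L$ are exactly those of one extension of $p$ to $L$, and this extension is non-algebraic because $p$ is. Minimality says that all other extensions are algebraic.
\end{proof}

\section{Preservation of minimality by counting}
\label{sec:main}

\begin{theorem}[Li--Scanlon]
\label{thm:main}
Let $K$ be an algebraically closed $\sigma$-$\Delta$-field and let $p$ be a minimal, trivial $\Delta$-type over $K$. Then every $\sigma$-$\Delta$-type over $K$ extending $p$ is minimal. Moreover, every complete type over $K$ relative to $\DCFA$ extending $p$ has $\SU$-rank one.
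\end{theorem}

\begin{remark}
\label{rk:SU}
Rank one means that the type is non-algebraic and that all its forking extensions are algebraic. To interpret this we use Le\'on S\'anchez's description of $\DCFA$~\cite[Proposition~3.1(i),(v)]{LS}. If a set $B\supseteq K$ generates the $\sigma$-$\Delta$-field $L$, then the model-theoretic algebraic closure of $B$ is $L^{\alg}$, and the complete type of $a$ over $B$ does not fork over $K$ if and only if $a\ind^{\sD}_K L$.
\end{remark}

The proof needs one lemma, in which $\sigma$ plays no part.

\begin{lemma}
\label{lem:count}
Let $p$ be a minimal, trivial $\Delta$-type over $K$, and let $E$ and $L$ be algebraically closed $\Delta$-fields with $E\ind_K L$. Then every realization of $p$ in $(EL)^{\alg}$ lies in $E$ or in $L$.
\end{lemma}

\begin{proof}
Suppose that $a\in(EL)^{\alg}$ realizes $p$ and lies in neither field. Let $X$ and $Y$ be transcendence bases of $E/K$ and $L/K$. The finite tuple $a$ is algebraic over $K(T)$ for some finite $T\subseteq X\cup Y$. Fix $N>|T|$.

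Take the tensor product over $K$ of copies $E_1,\dots,E_N$ of $E$ and copies $L_1,\dots,L_N$ of $L$, and embed its fraction field in $\UU$ over $K$ as a $\Delta$-field. Let $X_i\subseteq E_i$ and $Y_j\subseteq L_j$ be the copies of the bases. By (F3) and (F4), the identifications $E\cong E_i$ and $L\cong L_j$ extend to a $\Delta$-isomorphism
\[
(EL)^{\alg}\longrightarrow F_{ij}:=(E_iL_j)^{\alg}=K(X_i\cup Y_j)^{\alg}.
\]
The image $a_{ij}$ of $a$ realizes $p$ and lies in neither $E_i$ nor $L_j$.

If $(k,l)\neq(i,j)$, then $F_{ij}\cap F_{kl}$ is one of $E_i$, $L_j$ and $K$, by (F2). Hence $a_{ij}\notin F_{kl}$, and Proposition~\ref{prop:minimal} gives $a_{ij}\ind^\Delta_K F_{kl}$. As $a_{kl}\in F_{kl}$, the $N^2$ tuples $a_{ij}$ are distinct and pairwise independent. By triviality they are independent. Each has a coordinate transcendental over $K$, so their coordinates generate a field of transcendence degree at least $N^2$ over $K$.

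On the other hand, all the $a_{ij}$ are algebraic over the field generated over $K$ by the $N|T|$ copies of elements of $T$. Thus $N^2\leq N|T|$, contrary to the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a$ realize $p$, so that $a\notin K$, and let $L\supseteq K$ be a $\sigma$-$\Delta$-field with $a\notin L^{\alg}$. By Proposition~\ref{prop:minimal} and Remark~\ref{rk:SU}, both assertions follow once we show that $a\ind^{\sD}_K L$. We may assume that $L$ is algebraically closed.

Put $M=K\langle a\rangle_{\sD}^{\alg}$, and consider the $\Delta$-fields between $K$ and $M$ that are free from $L$ over $K$. By (F1) and Zorn's lemma this family has maximal members, and they are algebraically closed. Let $E$ be any one of them. If $a\notin(EL)^{\alg}$, then $a\ind^\Delta_K EL$ by Proposition~\ref{prop:minimal}, and (F1) makes $E\langle a\rangle_\Delta$ a strictly larger member. So $a\in(EL)^{\alg}$, and Lemma~\ref{lem:count} gives $a\in E$.

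Now $\sigma$ is a $\Delta$-automorphism mapping each of $K$, $L$ and $M$ onto itself, so it permutes the maximal members. Therefore $a\in\sigma^{-n}(E)$, that is, $\sigma^n(a)\in E$, for every $n\in\mathbb{Z}$. Hence $K\langle a\rangle_{\sD}\subseteq E$, and $E$ is free from $L$ over $K$.
\end{proof}

\begin{remark}
The count in Lemma~\ref{lem:count} involves the coordinates of $a$ but not their derivatives, so it does not require $K\langle a\rangle_\Delta$ to have finite transcendence degree. This matters for partial differential equations. Kowalski~\cite{Kowalski} has shown that the generic type of the inviscid Burgers equation is minimal and trivial, although its realizations generate differential fields of infinite transcendence degree.
\end{remark}

\section{Counterpoint for the constants}
\label{sec:constants}

Theorem~\ref{thm:main} fails for the generic type of the constants~\cite[Section~5]{LiScanlon}. The failure occurs at the single step where we invoked triviality.

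\begin{example}
Give the rational function field $K(t_n:n\in\mathbb{Z})$ the structure of a $\sigma$-$\Delta$-field by making each $t_n$ a constant and setting $\sigma(t_n)=t_{n+1}$. Embed it in $\UU$ over $K$, and put
\[
a=t_0,\qquad L=K(t_{n+1}-t_n:n\in\mathbb{Z})^{\alg}.
\]
The $\Delta$-type of $a$ over $K$ is minimal, because $K\langle a\rangle_\Delta=K(a)$ has transcendence degree one. Its $\sigma$-$\Delta$-type is not: $a\notin L$, yet $K\langle a\rangle_{\sD}$ and $L$ share the transcendental element $t_1-t_0$.

Here $E=K(t_1)^{\alg}$ is one of the maximal fields from the proof of Theorem~\ref{thm:main}, and $a=b+c$ with $b=t_1\in E$ and $c=t_0-t_1\in L$. The array of Lemma~\ref{lem:count} is $a_{ij}=b_i+c_j$. Its entries are still pairwise independent, but they satisfy
\[
a_{ij}+a_{kl}=a_{il}+a_{kj}
\]
and generate a field of transcendence degree only $2N-1$ over $K$.
\end{example}

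\end{document}
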